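\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\Scal}{\mathscr{S}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Odd}{\mathrm{Odd}}

\begin{document}
\title{On Hilbert's tenth problem over cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an abelian extension of $\mathbb Q$ with finitely many ramified primes, such as $\mathbb Q(\mu_{p^\infty})$. We prove a finiteness theorem of Darmon--Granville type over $L$, with a doubly exponential bound for the degrees of the solutions. Combined with recent results over number fields, it shows that $\mathbb Z$ is Diophantine in the field $L$, provided that heights on the curve $y^2=x^6-1$ are bounded by some fixed iterated exponential of the discriminant. We do not prove this last bound.
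\end{abstract}

\maketitle

\section{Introduction}

Davis, Putnam, Robinson, and Matiyasevich \cite{DPR, Matiyasevich} proved that no algorithm decides whether a polynomial equation has an integer solution. The same then holds over any field in which $\Z$ is Diophantine. Following the negative solution over $\Q$ in \cite{OpenAI}, it was shown that $\Z$ is Diophantine in $\Q$ \cite{Glazer, BB1} and in every number field \cite{BB2}.

Here we consider fields of infinite degree. By a \emph{cyclotomic tower} we mean $\Q(\mu_{N^\infty})=\bigcup_n\Q(\mu_{N^n})$ for an integer $N\ge2$. The subfields of these towers are exactly the abelian extensions of $\Q$ with finitely many ramified primes.

Videla \cite{Videla} proved that cyclotomic towers have undecidable first order theory. For their \emph{rings of integers}, Hilbert's tenth problem has a negative answer by work of Mazur, Rubin, and Shlapentokh \cite{MRS} together with a theorem of Kato \cite{Kato}. These results do not decide the problem for the fields. Neither do the proofs for number fields: they use a height bound whose constants depend on the field, and a solution over a tower can lie in any layer.

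Our first result controls the layer. It is unconditional.

\begin{theorem}\label{ThmA}
There is an integer $N_0$ with the following property. Let $N$ be a multiple of $N_0$ and $L=\Q(\mu_{N^\infty})$. There are $G\in\Z[T]$ without zeros in $L$ and $C>0$ such that, for every $m\ge1$, the set
$$
\{t\in L : G(t)\mbox{ has even valuation at every finite place not dividing }mN\}
$$
is finite, and its elements have degree at most $\exp\exp(Cm^C)$ over $\Q$.
\end{theorem}

Let $h$ be the absolute logarithmic height and $\exp_j$ the $j$-fold iterate of $\exp$. Consider the following weak form of effective Mordell for one curve.
\begin{itemize}
\item[(M)] There is $j$ such that every algebraic point $(x,y)$ of $y^2=x^6-1$ satisfies
$$
h(x)\le \exp_j\left(|\mathrm{disc}\,\Q(x,y)|\right).
$$
\end{itemize}

\begin{theorem}\label{ThmB}
Assume \emph{(M)}. Then $\Z$ is Diophantine in every abelian extension of $\Q$ with finitely many ramified primes, real or imaginary. In particular, Hilbert's tenth problem over $\Q(\mu_{p^\infty})$ has a negative answer for every prime $p$.
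\end{theorem}

Besides (M), the proof of Theorem \ref{ThmB} uses three results from 2026 that are available as preprints.
\begin{itemize}
\item[(A)] The $abc$ inequality over a fixed number field $k$ \cite{OpenAIabc, AAC}: for $\epsilon>0$ and $x\in k\setminus\{0,1\}$,
$$
h(x)\le \frac{1+\epsilon}{[k:\Q]}\sum_\qfrak \log \mathrm{N}\qfrak+O_{k,\epsilon}(1),
$$
where $\qfrak$ runs over the primes at which $x$ reduces to $0$, $1$, or $\infty$.
\item[(B)] An elliptic curve over $\Q$ with $2^\infty$-Selmer corank at most $1$ has finite Shafarevich--Tate group \cite{OpenAI2}.
\item[(C)] If (A) holds for $k$, then $\Z$ is Diophantine in $k$ \cite[Corollary 1.4 of version 1]{BB2}.
\end{itemize}

Some comments are in order.

\begin{itemize}
\item Theorem \ref{ThmB} falls short of an unconditional solution, because we do not prove (M). Effective Mordell over number fields is announced in \cite{AAC}, but we have not verified how its constants grow with the degree.

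\item Hypothesis (M) is far weaker than uniform $abc$. The uniform form of Vojta's conjecture \cite{Vojta} predicts that $h(x)$ is at most linear in the logarithm of the \emph{root} discriminant. For (M), it suffices to have that inequality with an error term bounded by any fixed tower of exponentials in the degree. Also, we only apply (M) when $x$ lies in the tower.

\item The choice of $G$ in Theorem \ref{ThmA} matters. Over a number field, finiteness holds for every squarefree $G$ of degree at least $5$, cf.\ \cite{DG}. Over $L$ it fails for $G=T^6-1$, as one sees by taking for $t$ a root of unity. See \cite{SV} for related failures.

\item The even-pole predicate is an idea of Pheidas \cite{Pheidas}. Pasten and Vidaux \cite{PV1}, \cite[Section 3]{PV2} define a subfield with it: the odd-order zeros of a polynomial bound the height of $t$, and a large congruence then forces $\sigma t=t$. We use that scheme. Congruences from the formal group are used as in \cite{Poonen}, and bounding Selmer groups in a tower through an isogeny and class groups is a standard technique \cite{Greenberg}. What we add is the degree bound, with a descent adapted to imaginary fields, and a relation of exponential growth that works with any finite Mordell--Weil rank.
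\end{itemize}

It would be interesting to know whether an arbitrary computable bound in (M) already suffices.

\section{The Pheidas predicate}\label{SecPheidas}

Fix a multiple $N$ of $N_0$ and put $L=\Q(\mu_{N^\infty})$. The integer $N_0$ is defined in Section \ref{SecDescent}; for now we only need $6\mid N_0$. The letters $c,C$ denote positive constants that depend only on $N$ and may change from line to line.

A finite place $w$ of $L$ is \emph{good} if it lies above a prime $q\nmid N$. It is then unramified, and we normalize it by $w(q)=1$. For $b\in L^\times$ let $\Odd(b)$ be the set of good places where $w(b)$ is odd, and let $m(b)$ be the product of the rational primes below these places.

We use the predicate of \cite[Section 4]{KPV}. Thus, $\Phi(b)$ holds if $b=0$, or if there are $\alpha,\beta,s,x,y,z\in L$ with
$$
\alpha=\pm2b,\quad \beta=\alpha+\alpha^3s^4,\quad \beta z^2=(\beta^2x^4+x+1)(\beta^2y^4+y+2),\quad \beta z\ne0.
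$$

\begin{lemma}\label{LemmaPhi}
The predicate $\Phi$ has the following properties.
\begin{itemize}
\item[(i)] Every integer satisfies $\Phi$, with rational witnesses.
\item[(ii)] If $\Phi(b)$ holds and $w$ is a good place with $w(b)<0$, then $w(b)$ is even.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) is \cite[Lemma 4.1]{KPV}, which is stated under finiteness of $2$-primary Shafarevich--Tate groups. That hypothesis enters only through \cite[Theorem A]{HS}, where it is needed for elliptic curves of $2$-Selmer rank $1$. For those it follows from (B).

For (ii), suppose that $w(b)$ is odd and negative. The valuations of $\alpha$ and of $\alpha^3s^4$ (if $s\ne0$) are odd and distinct modulo $4$, so $w(\beta)$ is odd and negative. Consider $\beta^2x^4+x+i$ with $i=1,2$. If $w(x)\le0$, the first term has strictly smallest valuation. If $w(x)>0$, then $x+i$ is a unit and $\beta^2x^4$ is zero or has valuation $\equiv2\bmod4$. In both cases the sum has even valuation. This contradicts the fact that $w(\beta z^2)$ is odd.
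\end{proof}

For $b\in L^\times$ define, uniformly in $b$, the Diophantine sets
$$
I_b=\{bz^2: z\in L,\ \Phi(bz^2)\},\qquad
J_b=\left\{\frac{u-u'}{4N}:u,u'\in I_b\right\},\qquad
\mfrak_b=\left\{\frac{u}{1+u'}:u,u'\in J_b,\ u'\neq -1\right\}.
$$
Any formula mentioning $\mfrak_b$ is understood to include the condition $b\ne0$.

\begin{lemma}[Congruences]\label{LemmaCong}
If $x\in\mfrak_b$, then $w(x)>0$ for all $w\in\Odd(b)$. If $b$ and $x$ are rational, the converse holds, with rational witnesses.
\end{lemma}
\begin{proof}
Let $w\in\Odd(b)$. A nonzero element of $I_b$ has odd valuation at $w$, which is positive by Lemma \ref{LemmaPhi}. This gives the first claim.

For $b\in\Q^\times$, the squarefree integer in the square class of $b$ is $b_0=n_0m(b)$ with $n_0\mid N$. The set $I_b$ contains $b_0(n\pm1)^2$ for all $n\in\Z$. Hence $J_b$ contains $b_0n/N$, and so it contains $m(b)\Z$. Finally, a rational number with positive valuation at all primes dividing $m(b)$ can be written as $u/(1+u')$ with $u,u'\in m(b)\Z$.
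\end{proof}

\section{Exponential growth}\label{SecGrowth}

Let $E_0$ be the elliptic curve $y^2=x^3-2$. It has good reduction at every good place, and $(3,5)$ has infinite order. By Kato's theorem \cite[Theorem 14.4]{Kato}, which relies on Rohrlich's nonvanishing theorem, the group $E_0(L)$ is finitely generated. Let $r$ be its rank and let $k\subset L$ be a number field with $E_0(L)=E_0(k)$.

Write $\tau=-x/y$, and let $\Scal$ be the set of ratios $\tau(Q')/\tau(Q)$, where $Q,Q'$ are affine points of $E_0(L)$ with nonzero coordinates. Then $\Scal$ is Diophantine in $L$ and $\Scal\subseteq k^\times$.

\begin{lemma}\label{LemmaS}
The set $\Scal$ has the following properties.
\begin{itemize}
\item[(i)] Let $n\ne0$ be an integer and let $m$ be squarefree and coprime to $N$. Some $a\in\Scal\cap\Q$, with rational witnesses, satisfies $a\equiv n$ modulo every prime dividing $m$.
\item[(ii)] If $a\in\Scal\cap\mfrak_b$, then $\log m(b)\le[k:\Q]\,h(a)$.
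\end{itemize}
\end{lemma}
\begin{proof}
For (i), take $Q\in E_0(\Q)$ of infinite order reducing to the origin modulo $m$, and take $Q'=nQ$. In the formal group, $\tau(nQ)\equiv n\tau(Q)\bmod\tau(Q)^2$. For (ii), each prime dividing $m(b)$ lies below a prime of $k$ at which $a$ vanishes.
\end{proof}

\begin{lemma}[Odd multiplicities]\label{Lemmaabc}
If $a\in k$ and $a^6\ne1$, then $h(a)\le3\log m(a^6-1)+C$.
\end{lemma}
\begin{proof}
We may assume $a\ne0$. Apply (A) to $x=a^6$ with $\epsilon=1/10$, and consider the sum in (A) divided by $[k:\Q]$. The zeros and poles of $a$ contribute at most $2h(a)$. The zeros of $a^6-1$ of even order contribute at most $\frac12h(a^6-1)\le3h(a)+C$. Those of odd order contribute at most $\log m(a^6-1)+\log N$. Hence
$$
6h(a)\le\tfrac{11}{10}\left(5h(a)+\log m(a^6-1)\right)+C.\qedhere
$$
\end{proof}

For $a,a'\in\Scal$ we write $a\prec a'$ if there are affine points $Q_0,\ldots,Q_r\in E_0(L)$ whose abscissas $x_0,\ldots,x_r$ are nonzero and satisfy
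\begin{equation}\label{EqnGrowth}
\frac1{x_0},\ \frac{x_0}{x_1},\ \ldots,\ \frac{x_{r-1}}{x_r}\in\mfrak_{a^6-1},\qquad a'\in\bigcap_{i=0}^r\mfrak_{x_i^6-1}.
\end{equation}
This relation is Diophantine.

\begin{lemma}[Growth]\label{LemmaGrowth}
The relation $\prec$ has the following properties.
\begin{itemize}
\item[(i)] For each rational $a\in\Scal\setminus\{\pm1\}$ there is a rational $a'\in\Scal\setminus\{\pm1\}$ with $a\prec a'$. The witnesses for \eqref{EqnGrowth} and for $a'\in\Scal$ can be taken rational.
\item[(ii)] If $a\prec a'$ and $h(a)\ge C$, then $h(a')\ge\exp(c\,h(a))$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $m=m(a^6-1)$. For (i), take $Q_0\in E_0(\Q)$ of infinite order reducing to the origin modulo $m$, and let $Q_i=m^iQ_0$. At each prime dividing $m$, the valuations of the $x_i$ are negative and strictly decreasing. Also $x_i>1$, since $x_i^3\ge2$. Lemma \ref{LemmaS} gives a rational $a'\in\Scal$ that vanishes modulo every prime dividing $\prod_im(x_i^6-1)$ and modulo one further prime. Now use Lemma \ref{LemmaCong}.

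For (ii), let $H=1+\max_ih(x_i)$. By the theory of the canonical height, the coordinates of each $Q_i$ in a fixed basis of $E_0(k)$ modulo torsion are $O(H^{1/2})$. There are $r+1$ points, so Cramer's rule gives a nontrivial relation
$$
n_0Q_0+\cdots+n_rQ_r=O,\qquad n_i\in\Z,\quad |n_i|\le CH^{r/2}.
$$
Let $i$ be the least index with $n_i\ne0$.

Take a prime $q\mid m$ and a place $w\in\Odd(a^6-1)$ above it. By \eqref{EqnGrowth}, all the points lie in the formal group at $w$, and
$$
0<w(\tau(Q_0))<\cdots<w(\tau(Q_r)).
$$
As $w$ is unramified and $q>2$, the formal logarithm preserves these valuations. Applying it to the relation shows that $q\mid n_i$. Therefore $m\mid n_i$, and $H\ge c\,m^{2/r}$.

Lemma \ref{Lemmaabc} gives $m\ge c\exp(h(a)/3)$. The same lemma applied to the $x_i$, together with Lemma \ref{LemmaS}(ii), gives $h(a')\ge cH-C$. These three inequalities prove (ii).
\end{proof}

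\section{Defining the integers}\label{SecIntegers}

In this section we assume (M), and $G$ is the polynomial of Theorem \ref{ThmA}. The proof of that theorem is independent of the other sections and is given in Section \ref{SecDescent}.

\begin{lemma}[Heights]\label{LemmaHeight}
There is $j$ such that $h(t)\le\exp_j(h(a))$ whenever $t\in L$ and
$$
a\in\Scal\cap\mfrak_{G(t)}\cap\mfrak_{t^6-1}.
$$
\end{lemma}
\begin{proof}
Let $m=m(G(t))\,m(t^6-1)$. Lemma \ref{LemmaS} gives $\log m\le2[k:\Q]h(a)$. By Theorem \ref{ThmA}, the field $\Q(t,\sqrt{t^6-1})$ has degree $d\le2\exp\exp(Cm^C)$. It is unramified outside $mN$, so the usual bound for the different shows that its discriminant is at most $\prod_{q\mid mN}(qd)^d$ in absolute value. Now apply (M).
\end{proof}

Fix this $j$ and put $J=2j+2$. Let $\Psi(t)$ assert that there are $a_0,\ldots,a_J,z\in\Scal$ with
\begin{equation}\label{EqnPsi}
a_0\in\mfrak_{G(t)}\cap\mfrak_{t^6-1},\qquad a_0\prec a_1\prec\cdots\prec a_J,\qquad t-z\in\mfrak_{a_J^6-1}.
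\end{equation}
This is a Diophantine condition with rational coefficients.

\begin{lemma}\label{LemmaComplete}
Every integer $t$ with $|t|\ge2$ satisfies $\Psi$, with rational witnesses.
\end{lemma}
\begin{proof}
By Lemma \ref{LemmaS}(i), choose a rational $a_0\in\Scal$ vanishing modulo the primes dividing $m(G(t))m(t^6-1)$ and modulo one further prime. Choose $a_1,\ldots,a_J$ by Lemma \ref{LemmaGrowth}(i). Then choose a rational $z\in\Scal$ congruent to $t$ modulo $m(a_J^6-1)$. Lemma \ref{LemmaCong} gives \eqref{EqnPsi}.
\end{proof}

\begin{lemma}\label{LemmaSound}
Only finitely many $t\in L\setminus k$ satisfy $\Psi$.
\end{lemma}
\begin{proof}
Suppose that \eqref{EqnPsi} holds and that $\sigma t\ne t$ for some $\sigma\in\Gal(L/k)$. Put $b=a_J^6-1\in k$. The set $\Odd(b)$ consists of all the places above certain primes of $k$, so it is stable under $\sigma$. Since $\sigma z=z$, we get $w(t-\sigma t)>0$ for every $w\in\Odd(b)$. Thus,
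$$
\frac{\log m(b)}{[k:\Q]}\le h(t-\sigma t)\le2h(t)+\log2.
$$
Lemmas \ref{Lemmaabc} and \ref{LemmaHeight} now give
$$
h(a_J)\le C\exp_j(h(a_0))+C.
$$
For large $u$ we have $\exp(c\exp(cu))\ge\exp(u)$. So if $h(a_0)$ is large, Lemma \ref{LemmaGrowth}(ii) gives $h(a_J)\ge\exp_{j+1}(h(a_0))$, which is incompatible with the previous inequality.

Hence $h(a_0)$ is bounded independently of $t$. By Lemma \ref{LemmaS}(ii) so is $m(G(t))$, and Theorem \ref{ThmA} leaves finitely many $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $L'/\Q$ be abelian with finitely many ramified primes. Choose a multiple $N$ of $N_0$ with $L'\subseteq L$, and let $D$ be the subset of $L'$ defined by $\Psi$ over $L'$.

By Lemma \ref{LemmaSound}, $k'=\Q(D)$ is a number field. By Lemma \ref{LemmaComplete}, the set
$$
D'=\{0\}\cup\{u/v:u,v\in D,\ v\ne0\}
$$
satisfies $\Q\subseteq D'\subseteq k'$. If $\omega_1,\ldots,\omega_n$ is a $\Q$-basis of $k'$, then $k'=\sum_i\omega_iD'$ is Diophantine in $L'$. Finally, $\Z$ is Diophantine in $k'$ by (A) and (C).
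\end{proof}

\section{The descent argument}\label{SecDescent}

We now prove Theorem \ref{ThmA}. None of (M), (A), (B), (C) is used in this section.

Let $k_0=\Q(\sqrt{-7})$, in which $2=\pi\bar\pi$ splits. Choose an algebraic integer $\gamma\in k_0$ with
$$
\gamma\equiv0\bmod\pi^7,\qquad\gamma\equiv1\bmod\bar\pi^7.
$$
Then $\gamma\ne0,1,\bar\gamma$. We take
$$
N_0=42\,\mathrm{N}_{k_0/\Q}\bigl(\gamma(1-\gamma)(\gamma-\bar\gamma)\bigr).
$$
For $n\ge2$ let $K_n=\Q(\mu_{N^n})$. This is a CM field containing $k_0$. All constants below are independent of $n$ and $m$.

\subsection{Primes and class groups.}

\begin{lemma}\label{LemmaTower}
The field $K_n$ has at most $Cm^C$ primes dividing $mN$. The $2$-rank of its class group is bounded by a constant $\rho$ independent of $n$.
\end{lemma}
\begin{proof}
The number of places of $L$ above a prime $q$ is the index of the closure of $\langle q\rangle$ in $\prod\Z_p^\times$, where $p$ runs over the primes $p\mid N$, $p\ne q$. Let $e=\varphi(4N)$. The element $q^e$ lies in the procyclic open subgroup $\prod(1+2p\Z_p)$, and it topologically generates a subgroup of index at most $q^e-1$ there. So there are at most $Cq^e$ places above $q$. Summing over $q\mid mN$ gives the first claim.

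The field $L$ is the compositum of the cyclotomic $\Z_p$-extensions of $K_2$ for $p\mid N$. By Friedman's theorem \cite{Friedman} there are $\lambda,\nu$ such that, when all the $n_p$ are large, the class number of the layer of degree $\prod p^{n_p}$ has $2$-adic valuation $\lambda n_2+\nu$.

In an extension of odd degree, the $2$-class group of the base injects into that of the extension. Therefore, for large $n$, the $2$-class group of $K_n$ is isomorphic to that of a layer in the cyclotomic $\Z_2$-extension of one fixed abelian field. These groups have bounded rank because $\mu=0$ \cite{FW}.
\end{proof}

\subsection{Square classes.}
For $\pfrak\in\{\pi,\bar\pi\}$, let $V_n(m,\pfrak)\subseteq K_n^\times/K_n^{\times2}$ consist of the classes that have even valuation at all primes not dividing $mN$ and are local squares at all primes above $\pfrak$. Only half of the primes above $2$ are constrained. This is enough because the units of a CM field are essentially real.

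\begin{lemma}\label{LemmaV}
We have $\dim_{\mathbb F_2}V_n(m,\pfrak)\le Cm^C$.
\end{lemma}
\begin{proof}
Let $s$ be the number of primes of $K_n$ dividing $mN$. Inside $V_n(m,\pfrak)$, the classes with even valuation at every prime have codimension at most $s$. Among these, the classes represented by units have codimension at most $\rho$. The real units and the roots of unity generate a subgroup of index at most $2$ in the unit group. Hence the classes represented by real units have codimension at most $s+\rho+2$ in $V_n(m,\pfrak)$.

A real unit that is a local square at all primes above $\pfrak$ is also a local square at all primes above $\bar\pfrak$. Since $K_n$ is totally imaginary, its square root generates an everywhere unramified extension. By class field theory these classes form a space of dimension at most $\rho$. So $\dim V_n(m,\pfrak)\le s+2\rho+2$, and Lemma \ref{LemmaTower} applies.
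\end{proof}

\subsection{Ranks of twists.}
For $\xi\in K_n^\times$ and $\delta\in\{\gamma,1-\gamma\}$ consider the elliptic curve
$$
E_\delta^\xi:\quad\xi y^2=x\left((x-1)^2-\delta\right).
$$
Its quotient by the point $(0,0)$ is $\xi y^2=x(x^2+4x+4\delta)$. Replacing $x$ by $-2x$ identifies this quotient with $E_{1-\delta}^{-2\xi}$.

\begin{lemma}[Ranks]\label{LemmaRank}
If $\xi$ has even valuation at all primes not dividing $mN$, then $E_\gamma^\xi(K_n)$ has rank at most $Cm^C$.
\end{lemma}
\begin{proof}
The descent homomorphism $E_\gamma^\xi(K_n)\to K_n^\times/K_n^{\times2}$ sends $(x,y)$ to $\xi x$ if $x\ne0$, and it sends $(0,0)$ to $1-\gamma$. Let $W$ be its image, and let $W'$ be the corresponding image for $E_{1-\gamma}^{-2\xi}$. The rank is $\dim W+\dim W'-2$. By good reduction, the elements of $W$ and $W'$ have even valuation outside $mN$.

Let $v\mid\pi$, normalized by $v(2)=1$, so that $v(\gamma)\ge7$. Recall that $1+u$ is a local square whenever $v(u)>2$. In particular $1-\gamma$ is a local square. For a point with $x\ne0$ there are two cases.
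\begin{itemize}
\item If $v(x-1)>2$, then $x$ is a local square, and the image of the point is $\xi$.
\item If $v(x-1)\le2$, then $v(\gamma/(x-1)^2)\ge3$. So $(x-1)^2-\gamma$ is a nonzero local square, and the equation of the curve shows that $\xi x$ is a local square.
\end{itemize}
Thus $W$ has at most two local classes at each $v\mid\pi$. The number of such $v$ is bounded, so $W\cap V_n(m,\pi)$ has bounded codimension in $W$.

Since $1-\gamma\equiv0\bmod\bar\pi^7$, the same argument shows that $W'\cap V_n(m,\bar\pi)$ has bounded codimension in $W'$. Lemma \ref{LemmaV} finishes the proof.
\end{proof}

Write $E=E_\gamma^1$, which is defined over $k_0$.

\begin{lemma}[Torsion]\label{LemmaTorsion}
There is $C$ such that $|E(M)_{\mathrm{tors}}|\le C$ for every Galois extension $M/k_0$ with metabelian Galois group.
\end{lemma}
\begin{proof}
The invariant $j(E)=64(1+3\gamma)^3/(\gamma(1-\gamma)^2)$ is not integral at $\pi$, so $E$ does not have complex multiplication. By Serre's theorem \cite{Serre}, the Galois image is open in $\mathrm{GL}_2(\hat\Z)$. Its second closed derived subgroup is then open in $\mathrm{SL}_2(\hat\Z)$, so it fixes only finitely many torsion points.
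\end{proof}

\subsection{The choice of $G$.}
Let $\ell$ be a prime not dividing $N\varphi(N)$, and let $g\in\Z[T]$ be monic of degree $\ell$ and irreducible modulo $2$. No $K_n$ has degree divisible by $\ell$, so $g$ has no root in the residue fields of $L$ above $2$. Hence $v(g(t))\le0$ for every $t\in L$ and every $v\mid2$. Define
$$
F=(g^2-4)^2-16\gamma,\qquad\bar F=(g^2-4)^2-16\bar\gamma,\qquad G=F\bar F\in\Z[T].
$$
At every $v\mid2$ we have $v(g(t)^2-4)\le0$. It follows that $F(t)$ and $\bar F(t)$ are nonzero local squares there. In particular, $G$ has no zero in $L$.

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $t\in K_n$ be such that $G(t)$ has even valuation outside $mN$, and let $w\nmid mN$ be a finite place. If $w(t)<0$, then $w(F(t))=4\ell\,w(t)$ is even. If $w(t)\ge0$, then $F(t)$ or $\bar F(t)$ is a unit at $w$, because their difference is one. So $w(F(t))$ is even in this case too. We conclude that the class of $F(t)$ lies in $V=V_n(m,\pi)$.

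The group $V$ is stable under $\Gal(K_n/k_0)$. Hence $M=K_n(\sqrt V)$ is a metabelian Galois extension of $k_0$, and
$$
P=\left(\frac{g(t)^2}{4},\ \frac{g(t)\sqrt{F(t)}}{8}\right)\in E(M).
$$
By Lemmas \ref{LemmaV} and \ref{LemmaRank},
$$
R:=\operatorname{rank}E(M)=\sum_{\xi\in V}\operatorname{rank}E_\gamma^\xi(K_n)\le\exp(Cm^C).
$$
The group $\Gal(M/k_0)$ acts on $E(M)$ modulo torsion through a finite subgroup of $\mathrm{GL}_R(\Z)$. Such a subgroup injects into $\mathrm{GL}_R(\mathbb F_3)$. By Lemma \ref{LemmaTorsion}, the orbit of $P$ therefore has at most $C\,3^{R^2}$ elements. Since $t$ has degree at most $2\ell$ over $k_0(P)$, we obtain
$$
[\Q(t):\Q]\le\exp\exp(Cm^C).
$$

It remains to prove finiteness. The group $\Gal(L/\Q)$ is topologically finitely generated, so $L$ has finitely many subfields of each degree. For fixed $m$, all the $t$ under consideration thus lie in one number field $K$, and the values $G(t)$ lie in finitely many classes $\eta\in K^\times/K^{\times2}$.

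We have $G=\prod_{i=1}^8(g-r_i)$ with distinct $r_i$. The multiple roots of $G$ are critical points of $g$, so their total multiplicity is at most $2(\ell-1)$. Hence $G$ has at least $6$ simple roots, and each curve $\eta y^2=G(t)$ has geometric genus at least $2$. By Faltings's theorem \cite{Faltings}, these curves have finitely many $K$-points.
\end{proof}

\section{Use of AI}

This note was written by an AI model. It has not been checked by a human reader or by a proof assistant.

\begin{thebibliography}{99}

\bibitem{AAC} L. Alp\"oge et al., \emph{Effective Mordell and the $abc$ conjecture over number fields}. Lean formalizations (2026).

\bibitem{BB1} M. Bhargava, A. Burungale, \emph{A Diophantine definition of $\Z$ in $\Q$}. arXiv:2611.16130.

\bibitem{BB2} M. Bhargava, A. Burungale, \emph{Hilbert's tenth problem over number fields}. arXiv:2612.08971.

\bibitem{DG} H. Darmon, A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}. Bull. London Math. Soc. 27 (1995).

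\bibitem{DPR} M. Davis, H. Putnam, J. Robinson, \emph{The decision problem for exponential Diophantine equations}. Ann. of Math. 74 (1961).

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}. Invent. Math. 73 (1983).

\bibitem{FW} B. Ferrero, L. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}. Ann. of Math. 109 (1979).

\bibitem{Friedman} E. Friedman, \emph{Ideal class groups in basic $\Z_{p_1}\times\cdots\times\Z_{p_s}$-extensions of abelian number fields}. Invent. Math. 65 (1982).

\bibitem{Greenberg} R. Greenberg, \emph{Iwasawa theory for elliptic curves}. Lecture Notes in Math. 1716 (1999).

\bibitem{HS} Y. Harpaz, A. Skorobogatov, \emph{Hasse principle for Kummer varieties}. Algebra Number Theory 10 (2016).

\bibitem{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}. Ast\'erisque 295 (2004).

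\bibitem{KPV} A. Kozachinskiy, H. Pasten, X. Vidaux, \emph{Why should $\Z$ be Diophantine in $\Q$?} arXiv:2611.17124.

\bibitem{Matiyasevich} Yu. Matiyasevich, \emph{The Diophantineness of enumerable sets}. Dokl. Akad. Nauk SSSR 191 (1970).

\bibitem{MRS} B. Mazur, K. Rubin, A. Shlapentokh, \emph{Existential definability and diophantine stability}. J. Number Theory 254 (2024).

\bibitem{OpenAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}. Preprint (2026).

\bibitem{OpenAI2} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}. Preprint (2026).

\bibitem{OpenAIabc} OpenAI, \emph{The $abc$ conjecture}. Preprint (2026).

\bibitem{PV1} H. Pasten, X. Vidaux, \emph{On Hilbert's tenth problem for number fields}. arXiv:2611.24748.

\bibitem{PV2} H. Pasten, X. Vidaux, \emph{Diophantine sets over global function fields}. arXiv:2611.31218.

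\bibitem{Pheidas} T. Pheidas, \emph{An effort to prove that the existential theory of $\Q$ is undecidable}. Contemp. Math. 270 (2000).

\bibitem{Poonen} B. Poonen, \emph{Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers}. Lecture Notes in Comput. Sci. 2369 (2002).

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}. Invent. Math. 15 (1972).

\bibitem{SV} S. Siksek, R. Visser, \emph{Curves with few bad primes over cyclotomic $\Z_\ell$-extensions}. Algebra Number Theory 19 (2025).

\bibitem{Videla} C. Videla, \emph{The undecidability of cyclotomic towers}. Proc. Amer. Math. Soc. 128 (2000).

\bibitem{Vojta} P. Vojta, \emph{Diophantine approximations and value distribution theory}. Lecture Notes in Math. 1239 (1987).

\bibitem{Glazer} ZQ Diophantine Project contributors, \emph{$\Z$ is Diophantine in $\Q$}. \url{https://github.com/elliotglazer/diophantine-z-q} (2026).

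\end{thebibliography}

\end{document}
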